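# Counting hyperelliptic curves over function fields: exact formulas and the Faltings height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Park counted quasi-admissible odd-degree hyperelliptic equations over $\mathbb F_q(t)$ and deduced upper bounds for stable curves and their Jacobians. We give an exact count of the smooth odd-degree curves in every genus and every odd characteristic. We replace the upper bound for stable curves by an asymptotic formula. For $q$ large, we also count all hyperelliptic curves of genus $g$, with or without a rational Weierstrass point, by Faltings height. The number of height $h$ is asymptotic to a positive periodic function times $q^{(4+6/g)h}$.

## 1. Introduction

Throughout, $g\ge2$ and $q$ is a power of an odd prime $p$. A *hyperelliptic curve* over $K$ is a smooth projective curve of genus $g$ admitting a degree 2 map to $\mathbb P^1_K$. It is *odd* if it carries a marked rational Weierstrass point. Over a global function field, the minimal discriminant [Lo] of an odd curve has degree $4g(2g+1)m$. We call $m$ its *height*. Curves are counted up to $K$-isomorphism, without weights.

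### Previous results

For $p>2g+1$, Han and Park [HP] count the maps $\mathbb P^1\to\mathcal P(4,6,\dots,4g+2)$ of degree $m$. These are the *quasi-admissible* equations $y^2=x^{2g+1}+\cdots$, meaning that in no fibre do all the roots coincide. Their main theorem gives closed formulas for $g=2,3,4$, by a method that applies to every $g$. For stable curves and Jacobians they obtain upper bounds.

Bejleri, Park and Satriano [BPS] later counted all $\mathbb F_q(t)$-points of any weighted projective stack exactly. Phillips [Ph] and Aytekin [Ay] treat other function fields. These are the strongest exact counts I know. They leave two problems open.

1. They include the equations with discriminant identically zero. This locus is removed in [BPS] for $g=1$, where it is a single point. For $g\ge2$ it is a singular hypersurface.
2. They do not give asymptotics for stable curves, or for Jacobians ordered by Faltings height. For $g=1$ the Faltings height equals $m$, and the count is known [dJ, BPS]. For $g\ge2$, work such as [BSW, JP] orders curves by their coefficients. I know of no earlier determination of the order of magnitude by Faltings height.

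### The exact count

Put $N=2g+1$ and define

$$\Theta(Q,Y;z)=\sum_{j\ge0}Q^{j(j+1)/2}Y^jz^j,\qquad S(z)=\prod_{i\ge0}\frac{\Theta(Q,Y;z^{p^i})}{\Theta(Q^p,Y;z^{p^{i+1}})},$$

$$\sum_j s_j(Q,Y)z^j=\frac{S(z)}{S(z^2)},\qquad \sum_j s_j^*(Q,Y)z^j=\frac{S(z)}{(1+z)S(z^2)}.$$

Set $s_j=0$ for $j\notin\mathbb Z$, and define the polynomial

$$\Phi(Q,Y)=\frac{s_N(Q,Y)+(QY-1)\,s_{N/p}(Q^p,Y)}{QY}+\sum_{d}\varphi(d)\,s^*_{\lfloor N/d\rfloor}(Q^d,Y).$$

The sum is over $d>1$ such that $2d\mid q-1$ and $d$ divides $N$ or $N-1$.

**Theorem 1.** Let $K$ be the function field of a smooth projective geometrically connected curve $\mathcal C/\mathbb F_q$ of genus $g_{\mathcal C}$, with zeta function $Z(T)$. Let $A(m)$ be the number of odd hyperelliptic curves of genus $g$ and height $m$ over $K$.

(a) We have $Z(T)\sum A(m)T^m=\sum W(m)T^m$, where

$$W(m)=\frac{2\,|\mathrm{Pic}^0\mathcal C|}{q-1}\,\Phi(q^{2m},q^{1-g_{\mathcal C}})\qquad\text{for all }m\ge g_{\mathcal C}.$$

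Hence $\sum A(m)T^m$ is rational. For $K=\mathbb F_q(t)$ and all $m\ge0$, with $W(-1)=W(-2)=0$,

$$A(m)=W(m)-(q+1)W(m-1)+qW(m-2).$$

(b) Let $K=\mathbb F_q(t)$, $p>2g+1$, $m\ge1$ and $Q=q^{2m}$. The number of these curves that are quasi-admissible is

$$\frac2{q-1}\Big(\Phi(Q,q)-(q+1)\Phi(Q,1)+q\,\Phi(Q,q^{-1})\Big).$$

For $g=2$, with $\delta=1$ if $4\mid q-1$ and $\delta=0$ otherwise, the number in (b) is

$$2(q^3+q^2+q-q^{-1}-q^{-2}-q^{-3})q^{28m}-2(q^2+q-q^{-1}-q^{-2})q^{12m}+2(q-q^{-1})(\delta q^{12m}-q^{6m}+q^{4m}).$$

The formula of [HP] consists of the first term and the $\delta$-term.

For $g\ge3$ and $p>2g+1$, the two highest terms of $\Phi$ in $Q$ are $Q^{g(2g+3)}Y^{2g}-Q^{g(2g-1)}Y^{2g-1}$. So in terms of $B=q^{4g(2g+1)m}$, the secondary term for smooth curves is negative and has order $B^{(2g-1)/(4g+2)}$. For $g=3,4$ the exponents are $5/14$ and $7/18$. They exceed the secondary exponents $2/7$ and $5/18$ of [HP].

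### Stable curves and the Faltings height

Now let $K=\mathbb F_q(t)$ and $p>2g+1$. Call a curve *stable* if it has stable reduction at every place.

**Theorem 2.** The number of stable odd hyperelliptic curves of height $m$ is asymptotic to

$$\frac{2q^{2g}}{q-1}\prod_v\sigma_v\cdot q^{2g(2g+3)m}.$$

Here $\sigma_v$ is the measure of the set of monic $f\in\mathcal O_v[x]$ of degree $2g+1$ for which $y^2=f$ is a minimal odd equation of a curve with semistable reduction. The product is positive.

The *Faltings height* $h(X)$ is the degree of the bundle of invariant differentials on the Néron model of $\mathrm{Jac}(X)$. For a stable fibration it is the degree of the Hodge bundle.

**Theorem 3.** Put $n=2g+2$ and $a=4+6/g$. Suppose $p>2g+1$ and $q\ge(16n)^{7n^3}$. As $h\to\infty$, the number of hyperelliptic curves of genus $g$ over $\mathbb F_q(t)$ with Faltings height $h$ is

$$\big(C_0(h)+C_1(h)+o(1)\big)\,q^{ah}.$$

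Of these, $(C_1(h)+o(1))q^{ah}$ have a rational Weierstrass point. The functions $C_0,C_1$ are positive and periodic modulo $g$ and $g^2$ respectively. They are given by (9) below. The same statements hold for stable curves, with different $C_0,C_1$.

For $g=2$, the Torelli map identifies these curves with the geometrically indecomposable principally polarized abelian surfaces. So **the number of such surfaces of Faltings height $h$ is asymptotic to $C(h\bmod4)\,q^{7h}$ with $C>0$**. The stable case counts the generically smooth maps $\mathbb P^1\to\overline{\mathcal M}_2$, the problem that motivates [HP]. In every genus, a positive proportion of the curves have a rational Weierstrass point, and a positive proportion do not.

The Faltings height can be smaller than the discriminant predicts, by an unbounded amount. The main work is to show that this is rare. We do so with a Kodaira–Spencer bound for the dimension of an arbitrary family of fibrations (§4). The size of $q$ is used only in §5, and I do not know how to remove that hypothesis.

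## 2. Proof of Theorem 1

**Models.** The passage between minimal and arbitrary models follows [BPS, Ph]. An odd curve has an equation $y^2=f(x)$ with $f$ monic and separable of degree $N$. Isomorphisms have the form $(x,y)\mapsto(u^2x+r,u^Ny)$.

An integral equation at $v$, up to integral changes of coordinates, is a disc $v(x-r_v)\ge-2\delta_v$ containing all the roots, with $r_v\in K_v$ and $\delta_v\in\mathbb Z$. These discs are nested, so there is exactly one for each $\delta_v\ge\delta_v^{\min}$.

A *model* is a choice of disc at every $v$, almost always the minimal one. Put $\mathfrak d=\sum\delta_vv$. The discriminant of the model has degree $4g(2g+1)\deg\mathfrak d$. A model is thus a curve together with the effective divisor $\mathfrak d-\mathfrak d^{\min}$. If $W(m)$ counts models with $\deg\mathfrak d=m$, the identity of series in (a) follows.

Let $m\ge g_{\mathcal C}$, and fix one $\mathfrak d$ in each divisor class of degree $m$. Since $H^1(2\mathfrak d)=0$, we can translate $x$ so that every $r_v=0$.

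Let $\mathcal M(\mathfrak d)$ be the monoid of monic polynomials whose roots satisfy $v(\alpha)\ge-2\delta_v$ for all $v$. Equivalently, these are the $x^j+\sum a_ix^{j-i}$ with $a_i\in H^0(2i\mathfrak d)$. We must count the orbits of

$$\Gamma=\{(u,r):u\in\mathbb F_q^\times,\ r\in H^0(2\mathfrak d)\}$$

on its separable elements of degree $N$.

**Separable polynomials.** Put $Q=q^{2m}$ and $Y=q^{1-g_{\mathcal C}}$. By Riemann–Roch, the generating series of $\mathcal M(\mathfrak d)$ by degree is $\Theta(Q,Y;z)$. The description by roots shows that $\mathcal M(\mathfrak d)$ contains every monic factor of each of its elements. So it is the free commutative monoid on the irreducible polynomials it contains.

Write $\Theta=S_0(z)I(z)$, where $S_0$ and $I$ are the Euler products over the separable and the inseparable irreducibles. The submonoid

$$\mathcal M(\mathfrak d)\cap K[x^p]=\{F(x^p):F\in\mathcal M(p\mathfrak d)\}$$

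is free on the inseparable irreducibles and the $p$-th powers of the separable ones. Therefore $\Theta(Q^p,Y;z^p)=S_0(z^p)I(z)$. Dividing and iterating gives $S_0=S$.

By the classical Euler product for squarefree elements, $s_j$ counts the separable elements of degree $j$. Removing the Euler factor of $x$ shows that $s_j^*$ counts those with nonzero constant term.

**Orbits.** We apply Burnside's lemma, with $|\Gamma|=(q-1)QY$.

- Each element $(\pm1,0)$ fixes $s_N(Q,Y)$ polynomials.
- There are $2(QY-1)$ elements $(\pm1,r)$ with $r\ne0$. Each fixes exactly the $F(x^p-r^{p-1}x)$ with $F\in\mathcal M(p\mathfrak d)$ separable. There are $s_{N/p}(Q^p,Y)$ of these.
- For $d>1$, the number of elements with $u^2$ of order $d$ is $2\varphi(d)QY$ if $2d\mid q-1$, and zero otherwise. Each is conjugate to $(u,0)$. That element fixes exactly the $F(x^d)$ and $xF(x^d)$ of degree $N$ with $F\in\mathcal M(d\mathfrak d)$ separable and $F(0)\ne0$.

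So there are $2\Phi(Q,Y)/(q-1)$ orbits, which proves (a).

**Part (b).** Since $p>N$, we may normalize $a_1=0$ and replace $\Gamma$ by $\mathbb F_q^\times$. Also $S\equiv\Theta\bmod z^{N+1}$. The expansion of $\Theta(z)/\Theta(z^2)$ is the sum over $f$ of the Möbius identity

$$\mathbf 1_{f\text{ squarefree}}=\sum_{l\ge0}(-1)^l\,\#\{(f_0,\dots,f_l): f=f_0f_1^2\cdots f_l^2,\ \deg f_i>0\text{ for }i>0\}.$$

The factor $1/(1+z)$ likewise comes from an alternating sum over powers of $x$ dividing $F$.

Each monomial $\pm Q^iY^j$ in this expansion of $\Phi$ therefore counts the $j$ free coefficients of a factorization. They are binary forms of positive degrees with sum $2mi$. In the term $s_N/QY$, the condition $a_1=0$ eliminates one coefficient of $f_0$, which accounts for the division by $QY$. The product is quasi-admissible exactly when the $j$ forms have no common zero.

Möbius inversion over the common divisor shows that the number of such tuples is $Q^i\big(q^j-(q+1)+q^{1-j}\big)$, as in [HP, §4]. Quasi-admissible models are minimal, so (b) follows. ∎

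## 3. Local theory

From now on $n=2g+2$ and $p>2g+1$, so $p>n$. Put

$$a=\frac{4(n+1)}{n-2},\qquad \tau=\frac{ag}{8g+4}=\frac12+\frac1{n-1},\qquad \mu_k=\frac{k(n-k)}{n-1}=k-\frac{k(k-1)}{n-1}.$$

In this section $X$ is a hyperelliptic curve over $\mathbf k((\pi))$, with $\mathbf k$ finite or algebraically closed. An *equation* for $X$ is $y^2=f(x,z)$, with $f$ an integral binary form of degree $n$. Write $d(f)=v(\Delta(f))$. Following [Li], call $f$ *minimal* if $d(f)$ is as small as possible.

### 3.1. Standard facts

The roots $\alpha_1,\dots,\alpha_n$ span a metric subtree of the Bruhat–Tits tree of a splitting field, with lengths normalized by $v(\pi)=1$. Deleting its $n$ infinite legs leaves the *core*. The core is determined by the valuations of the cross-ratios.

An edge $\mathfrak s$ of the core has *type* $k$ if it splits the roots into sets of sizes $k$ and $n-k$, where $2\le k\le n/2$. Write $\ell_{\mathfrak s}$ for its length, and put $\ell=\sum\ell_{\mathfrak s}$.

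There is a vertex of the core at which every direction contains at most $n/2$ roots. A coordinate centred at this vertex in which all roots are integral is called *balanced*. In such a coordinate the edges are the proper clusters of at least two roots, and

$$v(\alpha_i-\alpha_j)=\sum_{\mathfrak s\ni i,j}\ell_{\mathfrak s}.\tag{1}$$

The element $\Delta(f)^g\big(\bigwedge_{i<g}x^i\,dx/y\big)^{\otimes(8g+4)}$ does not depend on the equation. Define $h_v$ so that its order with respect to the Néron differentials is $(8g+4)h_v$. Define the *defect* $P(f)$ by

$$h_v=\frac{g}{8g+4}\,d(f)-P(f).\tag{2}$$

We use the following published results.

**(F1)** If the surface $y^2=f$ is normal, with resolution $\nu:\mathcal X\to\{y^2=f\}$, then $P(f)$ is the length of $R^1\nu_*\mathcal O$. This follows from the Leray sequence and [LLR, Theorem 3.1], which says that the kernel and cokernel of the map from $H^1(\mathcal X,\mathcal O)$ to the Lie algebra of the Néron model have equal length. In particular $P(f)$ is a nonnegative integer for every equation.

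**(F2)** Suppose $X$ is semistable. In its stable model, an edge of type 2 gives one node of thickness $2\ell_{\mathfrak s}$. An edge of odd type gives one node of thickness $\ell_{\mathfrak s}/2$. An edge of even type at least 4 gives two nodes of thickness $\ell_{\mathfrak s}$. These are all the nodes [Ka, DDMM].

**(F3)** Let $c\ge0$ be the base change conductor of the Jacobian. It vanishes exactly when $X$ is semistable. Let $\varepsilon_k\in\{0,1\}$ be the parity of $k$. The local Cornalba–Harris formula [CH, Ka], applied over a field of semistable reduction and translated by (F2), gives

$$h_v=c+\frac18\sum_{\mathfrak s}(\mu_k-\varepsilon_k)\,\ell_{\mathfrak s}.\tag{3}$$

In such sums $k$ always denotes the type of $\mathfrak s$.

**(F4)** Since $p>2g+1$, the Jacobian is tame. Then $c=j_1+\dots+j_g$, where the $j_i\in[0,1)$ are its jumps. The numbers $\exp(\pm2\pi\sqrt{-1}\,j_i)$ are the eigenvalues of tame monodromy, and they are the roots of a product of cyclotomic polynomials. If $N'$ is the least common denominator of the jumps, $X$ becomes semistable over a totally ramified extension of degree $N'$. A generator of inertia acts on the differentials of the stable fibre with eigenvalues $\zeta^{N'j_i}$, for a primitive $N'$-th root of unity $\zeta$. See [Ed] and [HN, §§3–4].

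### 3.2. Minimal equations

Call $f$ *nodal* if its reduction is nonzero and has no root of multiplicity at least 3. Call $X$ *mild* if it has a nodal equation. If $d(f)\le1$, then $f$ is nodal, with exactly $d(f)$ double roots modulo $\pi$.

The curve $X$ is mild if and only if it is semistable and all edges have type 2. For the nontrivial direction, the quotient of the stable model by the hyperelliptic involution is then smooth, and hence is $\mathbb P^1$.

**Lemma 4.** Let $\mathbf k$ be finite.

1. A nodal equation has $P=0$ and defines the unique minimal model.
2. If $f$ is minimal, then $d(f)\le n^2(1+\ell)$.
3. If $f$ is minimal, the curve $f=0$ has multiplicity less than $n$ at every geometric point.
4. The number of minimal models is finite. Minimality is a locally constant condition on $\{\Delta\ne0\}$. On forms not divisible by $\pi^2$, the number of minimal models, the defect and semistability are also locally constant.

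*Proof.* An equation determines a vertex $\xi$ of the Bruhat–Tits tree of $\mathbf k((\pi))$. If $v(f)$ is the least valuation of a coefficient, then

$$d(f)=(2n-2)\,v(f)+2\sum_{i<j}\mathrm{dist}\big(\xi,(\alpha_i,\alpha_j)\big),\tag{4}$$

where $(\alpha_i,\alpha_j)$ is the geodesic between the two roots. At any vertex we can arrange $v(f)\le1$.

(1) The sum in (4) is convex in $\xi$. Its slope in a direction containing $k$ roots is $\binom{n-k}2-\binom k2$, which is positive for $k\le2$. The singularities of a nodal equation are rational double points, so $P=0$.

(2) The centre of the core is a Galois-stable disc. It contains a rational point, namely the average of the conjugates of a root in it. So it lies within distance $1/2$ of a vertex $\xi$. By (4), $d\le2n-2+n(n-1)(\ell+\frac12)\le n^2(1+\ell)$.

(3) Since $v(f)\le1$, a point of multiplicity at least $n$ is a root of multiplicity at least $n-1$ of the reduction of $\pi^{-v(f)}f$. It is therefore unique and rational. Move it to $x=0$. Then $\pi^{-n}f(\pi x,z)$ is an equation for $X$ with smaller discriminant.

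(4) The sum in (4) is at least the distance from $\xi$ to the median of any three roots. So every minimal model lies at one of the finitely many vertices within distance $d(f)$ of the vertex of $f$. At each of them the least discriminant valuation is locally constant in $f$. This settles minimality and the number of minimal models.

Now let $f'\equiv f\bmod\pi^{2d(f)+1}$. On each affine chart, $\pi^{d(f)}$ lies in the ideal $(y,f_x)$. Hensel's lemma, in Tougeron's form, gives an isomorphism between the $\pi$-adic completions of the charts of $y^2=f$ and $y^2=f'$. So $P(f')=P(f)$ by (F1). The core is also locally constant. By (2) and (3), so is $c$, and hence so is semistability. ∎

### 3.3. A local inequality

Put $\rho=0$ if $n=6$, and $\rho=\frac{2(n-7)}{(n-4)(n-5)}$ if $n\ge8$. Define

$$\beta_2=\frac2{n-1},\qquad \beta_k=\rho\,(\mu_k-1)\quad(k\ge3),$$

$$\theta(f)=\begin{cases}\tau\, d(f)&\text{if } d(f)\le1,\\ 1+\sum_{\mathfrak s}\beta_k\ell_{\mathfrak s}&\text{if } d(f)\ge2.\end{cases}$$

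Section 4 shows that $\theta$ bounds the contribution of a fibre to the dimension of a family.

**Lemma 5.** Every equation satisfies $\theta(f)\le\tau d(f)$. If $X$ is not mild, then

$$\theta(f)\le ah_v-\frac{1+\ell}{7n}.$$

*Proof.* We may assume that $\mathbf k$ is algebraically closed and $d=d(f)\ge2$. By (2), $ah_v\le\tau d$.

If $X$ is mild, then $ah_v=2\tau\ell$ by (3). So $\ell\le d/2$, and $\theta\le\frac d2+\frac d{n-1}=\tau d$.

Suppose $X$ is not mild. It suffices to prove the second inequality. Put

$$E=ah_v-\sum\beta_k\ell_{\mathfrak s}=ac+\sum\gamma_k\ell_{\mathfrak s},\qquad \gamma_k=\frac a8(\mu_k-\varepsilon_k)-\beta_k.$$

Then $\gamma_2=1$, and

$$\gamma_3=\frac7{10}\quad(n=6),\qquad \gamma_3=1-\frac6{n-2}+\frac2{n-5}\quad(n\ge8).$$

In all cases $\gamma_3\ge3/5$. Since $\mu_k$ increases for $k\le n/2$ and $\mu_4=2(\mu_3-1)$, we have $\gamma_k\ge\gamma_3$ for odd $k$, and $\gamma_k\ge2\gamma_3$ for even $k\ge4$. In particular $E\ge\ell/2$.

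Thicknesses are integers. So by (F2), if $X$ becomes semistable in degree $N'$, every edge of type at least 3 contributes at least $2\gamma_3/N'$ to $E$.

We claim that $E\ge1+\frac1{2n}$. There are three cases.

*Case $c=0$.* There is an edge of type at least 3, so $E\ge2\gamma_3\ge6/5$.

*Case $c\ge1/4$.* Then $E\ge a/4=1+\frac3{n-2}$.

*Case $0<c<1/4$.* Every integer greater than 1, except 6, is the denominator of a reduced fraction in $[\frac14,\frac12]$. By (F4) the jumps must therefore be $\frac16,0,\dots,0$, and $N'=6$. If $g=2$, then $E\ge a/6=7/6$.

Let $g\ge3$, and suppose all edges have type 2. The stable fibre is then a double cover $y^2=\bar f$ of $\mathbb P^1$. Diagonalize the action of inertia on this $\mathbb P^1$. The eigenvalues on the forms $x^i\,dx/y$ then form a geometric progression of length $g\ge3$. Such a progression cannot consist of $g-1$ ones and one primitive sixth root of unity. Hence some edge has type at least 3, and

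$$E\ge\frac a6+\frac{\gamma_3}3=1+\frac2{3(n-5)}.$$

This proves the claim. Finally $3E\ge1+\ell$, so

$$ah_v-\theta=E-1\ge\frac E{2n+1}\ge\frac{1+\ell}{7n}.\qquad∎$$

## 4. The dimension of a family of fibrations

For integers $D,e\ge0$ with $D\equiv(g+1)e\pmod2$, let $V=V(D,e)$ be the affine space of forms

$$f=\sum_{i=0}^nf_ix^iz^{n-i},\qquad f_i\in H^0\big(\mathbb P^1,\mathcal O(D+(g+1-i)e)\big).$$

The equation $y^2=f$ defines a double cover of the Hirzebruch surface $\mathbf F_e$, and $\Delta(f)$ has degree $(2n-2)D$. Let $V^\circ$ be the open subset on which $\Delta(f)\ne0$ and the curve $f=0$ has no point of multiplicity at least $n$.

**Proposition 6.** Let $\mathbf k\subset\Omega$ be algebraically closed fields of characteristic $p$, and let $f\in V^\circ(\Omega)$. Suppose that at least $s$ distinct multiple zeros of $\Delta(f)$ lie in $\mathbb P^1(\mathbf k)$. Then

$$\operatorname{trdeg}_{\mathbf k}\mathbf k(f)\le e+n+1+\sum_{v\in\mathbb P^1(\Omega)}\theta_v(f)-s.$$

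*Proof.* Put $\theta'_v=\theta_v-1$ at multiple zeros and $\theta'_v=\theta_v$ elsewhere, so that $\theta_v'\ge0$. Adjoining a multiple zero to $\mathbf k$ lowers the transcendence degree by at most one. We may therefore assume that all multiple zeros lie in $\mathbb P^1(\mathbf k)$, and prove the bound $e+n+1+\sum\theta'_v$.

**Step 1: derivations.** Let $F$ be the separable closure of $\mathbf k(f)$. All zeros of $\Delta(f)$ are $F$-rational. Let $L$ be the splitting field of $f$ over $F(t)$.

The $F$-vector space $\mathfrak D=\mathrm{Der}_{\mathbf k}(F)$ has dimension $\operatorname{trdeg}_{\mathbf k}\mathbf k(f)$. Each $\partial\in\mathfrak D$ is determined by $\partial f$, and extends uniquely to $L$ with $\partial t=0$.

Let $w$ be a valuation of $L$ extending a place $v$ of $F(t)$. Choose a fibre coordinate on $\mathbf F_e$ near $v$, defined over $\mathbf k$, in which all roots are integral. We have three estimates.

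- **(D0)** If $d_v=0$, every $\partial\alpha_i=-(\partial f)(\alpha_i)/f_x(\alpha_i)$ is integral.
- **(D1)** If $d_v=1$, the same holds except for the two congruent roots. For these, $w(\partial\alpha_i)\ge-\frac12$. The sum of their derivatives is integral, because $\sum_i\partial\alpha_i=-\partial(f_{n-1}/f_n)$ is integral.
- **(D2)** If $d_v\ge2$, then $w(\partial u)\ge w(u)$ for all $u\in L$. Indeed, $v$ has a uniformizer $\pi\in\mathbf k(t)$. By tameness $L$ embeds in some $F((\pi^{1/N'}))$, and there $\partial$ acts on the coefficients.

Identify $\bigoplus_iT_{\alpha_i}\mathbb P^1$ with $L^n$ using a coordinate. Let $\mathfrak q$ be the subspace of global vector fields, spanned by $(1)_i$, $(\alpha_i)_i$ and $(\alpha_i^2)_i$. For $\sigma\in\mathrm{PGL}_2(L)$ we have

$$\partial(\sigma\alpha_i)=\sigma'(\alpha_i)\big(\partial\alpha_i+H(\alpha_i)\big)$$

for a polynomial $H$ of degree at most 2. So the map

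$$\mathrm{KS}:\mathfrak D\to L^n/\mathfrak q,\qquad \partial\mapsto(\partial\alpha_i)_i$$

does not depend on the coordinate. Its image is Galois-invariant.

**Step 2: the kernel has dimension at most $e+4$.** If $\mathrm{KS}(\partial)=0$, then $\partial\alpha_i=H(\alpha_i)$ for a unique vector field $H(x)\,d/dx$ on $\mathbb P^1_{F(t)}$. We show that $H$ is integral at every place.

If $d_v\le1$, interpolate at three roots that are simple modulo $v$.

If $d_v\ge2$, some two roots satisfy $w(\alpha_1-\alpha_2)<1$, since otherwise $f=0$ would have a point of multiplicity at least $n$. By (D2), the values and first divided differences of $H$ at the roots are integral. Its $x^2$-coefficient is a second divided difference, so it has valuation greater than $-1$. That coefficient lies in $F(t)$ and is therefore integral. Then the other two coefficients are integral as well.

So $H$ is a global vertical vector field on $\mathbf F_e$. These form a space of dimension at most $e+3$. If $H=0$, then $\partial f=uf$ with $u\in F(t)$. The function $u$ has no pole where $d_v\le1$, since $f$ is primitive there. It has no pole elsewhere by (D2). So $u\in F$, which gives one more dimension.

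**Step 3: a vector bundle.** Let $\mathcal G$ be the sheaf on $\mathbb P^1_F$ generated by the image of $\mathrm{KS}$ inside the $F(t)$-vector space $(L^n/\mathfrak q)^{\mathrm{Gal}}$. It is a globally generated vector bundle of rank at most $n-3$. Hence the image has dimension at most $\deg\mathcal G+n-3$. It remains to prove

$$\deg\mathcal G\le\sum_v\theta'_v.\tag{5}$$

We may assume $\mathcal G\ne0$. Let $U\subset L^n$ be the preimage of $\mathcal G\otimes L$, and let $r$ be its codimension. Then $0\le r\le n-4$.

Call a set $J$ of $r$ indices *admissible* if the corresponding standard basis vectors form a basis of $L^n/U$. Since $\mathfrak q$ surjects onto any three coordinates, any $n-3$ standard basis vectors span $L^n/U$. We choose a set $J^*$ of size $r^*\ge2$, all of whose $r$-element subsets are admissible.

- **(A)** If $r\le1$, we can take $r^*=2$.
- **(B)** If $n=6$ and $r=2$, we can take $r^*=3$. No line in the plane $L^6/U$ contains three of the six vectors, so three of them are pairwise independent.
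- **(C)** Otherwise $n\ge8$ and $r\ge2$. Take $J^*$ admissible, with $r^*=r$.

**Step 4: an invariant valuation.** Let $\eta=u_1\wedge\dots\wedge u_{n-r-3}$ be a nonzero rational section of $\det\mathcal G$. Form the matrix with columns $(1)_i,(\alpha_i)_i,(\alpha_i^2)_i$ and lifts of the $u_j$. Let $\det_J\eta$ be the minor obtained by deleting the rows in $J$. It is nonzero when $J$ is admissible.

For a set $I$ of indices put $\Delta_I=\prod_{i<j\in I}(\alpha_i-\alpha_j)^2$. Averaging over the $r$-element subsets $J\subset J^*$, define

$$\Xi_w(\eta)=\operatorname{avg}_J\,w({\det}_J\eta)+\frac{r}{r^*(r^*-1)}\,w(\Delta_{J^*})-\frac1{n-1}\,w(\Delta_{\{1,\dots,n\}}).$$

A change of coordinate $\sigma\in\mathrm{PGL}_2(L)$ multiplies $\det_J\eta$ by $\prod_{i\notin J}\sigma'(\alpha_i)$, because the adjoint action on $\mathfrak q$ has determinant one. It multiplies $\Delta_I$ by $\prod_{i\in I}\sigma'(\alpha_i)^{|I|-1}$. These factors cancel in $\Xi_w$, so $\Xi_w$ does not depend on the coordinate.

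We will show that

$$\Xi_w\big(\mathrm{KS}(\partial_1)\wedge\dots\wedge\mathrm{KS}(\partial_{n-r-3})\big)\ge-\theta'_v\tag{6}$$

for all $\partial_j\in\mathfrak D$. These wedges generate $\det\mathcal G$. So (6) gives $\Xi_w(\eta)\ge\operatorname{ord}_v\eta-\theta'_v$ for every $\eta$. By the product formula, the sum of the $\Xi_w(\eta)$ with the usual weights is zero. This yields (5).

**Step 5: proof of (6).** If $d_v=0$, this follows from (D0). If $d_v=1$, every minor has valuation at least $-\frac12$ by (D1): when both exceptional rows occur, add one to the other. Thus $\Xi_w\ge-\frac12-\frac1{n-1}=-\tau$.

Let $d_v\ge2$, and use a balanced coordinate. By (D2), every column $(u_i)$ of the matrix is integral and satisfies $w(u_i-u_j)\ge w(\alpha_i-\alpha_j)$. Order the rows of a minor so that each cluster is an interval, and take differences of consecutive rows. By (1),

$$w({\det}_J)\ge\sum_{\mathfrak s}\max(|\mathfrak s\setminus J|-1,\,0)\,\ell_{\mathfrak s}.$$

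For a cluster $\mathfrak s$ of size $k$, put $b=|\mathfrak s\cap J^*|$. Let $\chi\in[0,1]$ be the proportion of the sets $J$ that do not contain $\mathfrak s$. Applying (1) to the two discriminants gives

$$\Xi_w\ge\sum_{\mathfrak s}(\mu_k-\lambda_{\mathfrak s})\,\ell_{\mathfrak s},\qquad \lambda_{\mathfrak s}=\chi+\frac r{r^*}\cdot\frac{b(r^*-b)}{r^*-1}.$$

It suffices to check that $\lambda_{\mathfrak s}\le\mu_k+\beta_k$. Note that $\mu_2+\beta_2=2$. For $k\ge3$ we have $\mu_k\ge9/5$, and $\mu_k>2$ if $n\ge8$.

In cases (A) and (B), $\lambda_{\mathfrak s}\le5/3$, which suffices. In case (C) there are three possibilities.

- If $b\le1$, then $\lambda_{\mathfrak s}\le2$.
- If $b=k$, then $\chi=0$ and $\lambda_{\mathfrak s}=k-\frac{k(k-1)}{r-1}\le\mu_k$.
- If $2\le b<k$, then $r\le n-4$ gives

$$\lambda_{\mathfrak s}\le1+b-\frac{b(b-1)}{n-5}=\mu_{b+1}+\frac{2(n-3-2b)}{(n-5)(n-2-b)}\,(\mu_{b+1}-1).$$

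The last fraction decreases with $b$ and equals $\rho$ at $b=2$. Since $\mu_{b+1}\le\mu_k$, we get $\lambda_{\mathfrak s}\le\mu_k+\beta_k$. ∎

## 5. Large defect is rare

Call $f\in V(D,e)(\mathbb F_q)$ *minimal* if $\Delta(f)\ne0$ and $f$ is minimal at every place. Put $P(f)=\sum_vP_v(f)\deg v$. Summing (2) over all places gives the Faltings height:

$$h=\frac{gD}2-P(f),\qquad\text{so that}\qquad ah=(n+1)D-aP(f).\tag{7}$$

**Proposition 7.** Suppose $q\ge(16n)^{7n^3}$. For all $D,e,P$, the number of minimal $f\in V(D,e)(\mathbb F_q)$ with $P(f)=P$ is at most

$$2^{1-P}\,q^{\,e+n+1+ah},\qquad\text{where } h=gD/2-P.$$

*Proof.* Put $\epsilon=1/(7n^3)$. Given such an $f$, let $\Sigma$ be the set of places at which its curve is not mild. Put

$$M=\sum_{v\in\Sigma}d_v(f)\,v,\qquad R=\deg M,\qquad s=\sum_{v\in\Sigma}\deg v.$$

Outside $\Sigma$ the defect vanishes. On $\Sigma$ we have $d_v\ge2$, and $P_v\le d_v$ because $h_v\ge0$. Thus $R\ge P$.

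Let $Z_M\subset V$ be the locus on which $\Delta$ vanishes along $M$. It is cut out by $R$ equations of degree $2n-2$. Let $Z$ be a geometric irreducible component of $Z_M$ through $f$, with geometric generic point $\tilde f$. By Lemma 4(3), $f\in V^\circ$, and hence $\tilde f\in V^\circ$.

*The forms $f$ and $\tilde f$ have the same $d_v$ and the same core at each geometric point $v$ of $\Sigma$.* This is a form of Zariski's discriminant criterion for equisingularity. Choose a map $\operatorname{Spec}A\to Z$ sending the generic point to the generic point and the closed point to $f$. Here $A$ is a complete discrete valuation ring with algebraically closed residue field. In $A[[\pi]]$ the discriminant is $\pi^{d_v}$ times a unit.

The roots therefore form an étale cover of $A[[\pi]][1/\pi]$ of degree $n<p$. By Abhyankar's lemma, this cover splits after adjoining some $\pi^{1/N'}$. Each cross-ratio is then a unit of $A[[\pi^{1/N'}]][1/\pi]$. So it is a power of $\pi^{1/N'}$ times a unit of $A[[\pi^{1/N'}]]$, and has the same valuation at both points of $\operatorname{Spec}A$. This proves the assertion.

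By Lemmas 4(2) and 5, each geometric point of $\Sigma$ satisfies

$$\theta_v(\tilde f)=\theta_v(f)\le ah_v(f)-\epsilon\, d_v(f).$$

At the other points Lemma 5 gives $\theta_v(\tilde f)\le\tau d_v(\tilde f)$. Their total contribution is at most

$$\tau\big((2n-2)D-R\big)=a\sum_{v\notin\Sigma}h_v(f)\deg v.$$

Proposition 6 now gives

$$\dim Z\le e+n+1+ah-\epsilon R-s.$$

By Bézout's inequality [Fu, Example 8.3.6], the degrees of the components of $Z_M$ sum to at most $(2n-2)^R$. An affine variety $Z$ over $\overline{\mathbb F}_q$ has at most $\deg Z\cdot q^{\dim Z}$ points with coordinates in $\mathbb F_q$ [LR].

For given $R\ge1$ and $s$, there are at most $2q^s$ possible supports for $M$, and at most $2^{R-1}$ choices of multiplicities. So $\sum_{\deg M=R}q^{-s}\le R2^R\le4^R$. The bound $4^R$ also holds for $R=0$. The number of forms is therefore at most

$$q^{e+n+1+ah}\sum_{R\ge P}(8n\,q^{-\epsilon})^R.$$

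By hypothesis $8n\,q^{-\epsilon}\le\frac12$. ∎

## 6. Proofs of Theorems 2 and 3

### 6.1. The sieve

Put $u=D-ge$. The coefficients $f_{n-1}$ and $f_n$ have degrees $u$ and $u-e$. If $u<0$, both vanish and $\Delta=0$. So we assume $u\ge0$ and consider two kinds of families.

- **(I)** Fix $e$, let $D\to\infty$, and let $f$ range over $V(D,e)(\mathbb F_q)$.
- **(II)** Fix $u$ and $0\ne\psi\in H^0(\mathcal O(u))$. Let $e\to\infty$, and let $f$ range over the forms with $f_{n-1}=\psi$. Here $f_n=0$, so the curve has a rational Weierstrass point.

Below, $\int$ denotes the integral over the free coefficients in $\mathcal O_v$, with total mass one.

**Lemma 8.** Let $\phi_v$ be $[0,1]$-valued functions that are locally constant on $\{\Delta\ne0\}$ and equal to 1 on nodal forms. In either family, the average of $\prod_v\phi_v(f)$ tends to $\prod_v\int\phi_v$, and $\int\phi_v=1-O(q^{-2\deg v})$.

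Moreover, the following have density zero: the forms whose curve has more than two automorphisms, and the forms with a $K$-rational root other than the forced root in (II).

*Proof.* The degrees of all free coefficients tend to infinity, so they equidistribute at any finite set of places. The set $\{\Delta=0\}$ is closed of measure zero. This proves the first assertion for finite products.

Away from the zeros of $\psi$, the non-nodal reductions lie in a fixed subscheme of codimension two. By the Ekedahl–Poonen sieve [Po, Lemma 5.1], the upper density of the forms that meet such a subscheme at some place of degree greater than $j$ tends to zero as $j\to\infty$. That lemma allows boxes whose sides tend to infinity independently. The first assertion follows.

At a place of good reduction, automorphisms specialize injectively, and a general hyperelliptic curve has only two. So the upper density of forms with extra automorphisms is $O(q^{-\deg v})$ for almost every $v$, and hence is zero. A rational root gives a root modulo every place. At each place this has probability bounded away from 1, so that density is zero too. ∎

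**Proof of Theorem 2.** Use family (II) with $u=0$, $\psi=1$ and $e=2m$. It consists of the $Q^{N(N+1)/2}q^N$ monic polynomials of §2, where $Q=q^{2m}$.

Let $\phi_v$ be the indicator of being a minimal odd equation with semistable reduction. It is locally constant by the description with discs in §2 and by Lemma 4(4). It equals 1 on nodal forms. By Lemma 8, almost all $\Gamma$-orbits have size $(q-1)Qq/2$, and the others have bounded stabilizers. The formula follows. Each $\sigma_v$ is positive and equals $1-O(q^{-2\deg v})$, so the product is positive. ∎

### 6.2. Proof of Theorem 3

**Weights.** If $f$ is minimal at $v$, let $\phi_v(f)$ be the reciprocal of the number of minimal models at $v$. Otherwise put $\phi_v(f)=0$. To count stable curves, multiply $\phi_v$ by the indicator of semistable reduction. Put $\phi=\prod_v\phi_v$.

A choice of local minimal models glues to a double cover of a ruled surface over $\mathbb P^1$. It therefore comes from a form in a unique $V(D,e)$. The form is unique up to the group

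$$G_e=\big(\mathrm{Aut}(\mathcal O\oplus\mathcal O(e))\times\mathbb F_q^\times\big)/\mathbb F_q^\times$$

of coordinate changes, and its stabilizer is the automorphism group of the model. We have $|G_0|=|\mathrm{GL}_2(\mathbb F_q)|$, and $|G_e|=(q-1)^2q^{e+1}$ for $e>0$. By the orbit–stabilizer theorem and (7),

$$\sum_{h(X)=h}\frac2{|\mathrm{Aut}\,X|}=\sum_{P\ge0}\ \sum_e\ \frac2{|G_e|}\sum_{\substack{f\in V(D,e)(\mathbb F_q)\\P(f)=P}}\phi(f),\qquad D=\frac{2(h+P)}g.\tag{8}$$

The sum is over those $P,e$ for which $D$ is an integer, $D\equiv(g+1)e\pmod 2$, and $u=D-ge\ge0$.

**The individual terms.** Define the power series

$$\sum_P\mathcal E_PT^P=\prod_v\int\phi_v(f)\,T^{P_v(f)\deg v}$$

for family (I), and define $\mathcal E_P^\psi$ in the same way for family (II).

By Lemma 4, we can apply Lemma 8 to $\phi_vT^{P_v\deg v}$ for every $T\in[0,1]$. The averages are power series in $T$ with nonnegative coefficients of sum at most 1, so they converge coefficient by coefficient. Thus the average of $\phi\cdot\mathbf 1_{P(f)=P}$ tends to $\mathcal E_P$ in family (I) and to $\mathcal E_P^\psi$ in family (II).

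If $e\le u$, then $|V(\mathbb F_q)|=q^{(n+1)(D+1)}=q^{ah+aP+n+1}$. If $e>u$, the number of forms with a given $f_{n-1}$, divided by $|G_e|$, is $q^{ah+aP+n-2-2u}/(q-1)^2$.

Index the terms of (8) by $(P,e)$ when $e\le u$, and by $(P,u)$ when $e>u$. Divide by $q^{ah}$, and let $h\to\infty$ in a fixed class modulo $g^2$. Each term converges. The limits of the two kinds of terms sum to

$$C_0(h)=2q^{n+1}\sum_{P,e}\frac{q^{aP}\mathcal E_P}{|G_e|},\qquad C_1(h)=\frac{2q^{n-2}}{(q-1)^2}\sum_{P,u}q^{aP-2u}\sum_{0\ne\psi\in H^0(\mathcal O(u))}\mathcal E_P^\psi.\tag{9}$$

The first sum is over $P,e\ge0$ with $2(h+P)/g\in(g+1)e+2\mathbb Z$. The second is over $P,u\ge0$ with $2(h+P)/g\in(g+1)u+2g\mathbb Z$. These conditions give the stated periods.

**Interchanging sum and limit.** Put $j=\min(e,u)$. By the counts above, a term of (8) divided by $q^{ah}$ is $O(q^{aP-j})$. By Proposition 7 it is also $O(2^{-P})$. The implied constants depend only on $q$ and $g$. Since

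$$\sum_{P,j\ge0}\min(2^{-P},q^{aP-j})<\infty,$$

dominated convergence applies. The series (9) converge, and (8) equals $(C_0(h)+C_1(h)+o(1))q^{ah}$.

By the same argument, the density zero sets of Lemma 8 contribute $o(q^{ah})$. Since $|\mathrm{Aut}\,X|\le2\cdot n!$, we may drop the weights on the left of (8). Almost no curve with $e\le u$ has a rational Weierstrass point, while every curve with $e>u$ has one. This gives the statement about $C_1$.

**Positivity.** Choose $P\ge0$ with $g^2\mid h+P$. Then the terms $(P,e=0)$ and $(P,u=0)$ occur in (9). Nodal forms give every local factor a positive constant term, and the product of these constant terms is positive. This settles the case $P=0$.

If $P>0$, take a place of degree $P$ and the local form $(x^3-\pi^6z^3)f^\flat$, where $f^\flat$ has separable reduction prime to $x$. Such forms occur in both families. They are minimal, by the slope computation in Lemma 4(1). They define semistable curves with $d=12$ and a single edge, of type 3 and length 2. By (2) and (3) their defect is 1. Local constancy then gives $\mathcal E_P>0$ and $\mathcal E_P^{1}>0$. Hence $C_0(h)>0$ and $C_1(h)>0$, both for all curves and for stable curves. ∎
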